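\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\norm}{{\mathbf N}}

\begin{document}

\title[Multiplying Indices over Very Large Subrings of Number Fields]
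{Multiplying Indices of Points on an Elliptic Curve over Very Large Subrings
of Number Fields without the Theorems of Siegel and Serre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve of rank one over a number field $K$. Shlapentokh
proved that, after inverting a suitable set of primes of $K$ of natural density
one, multiplication of the indices of points in an infinite cyclic subgroup of
$E(K)$ becomes a Diophantine relation. We give a short, self-contained proof
for every $K$ and $E$. Multiplication is defined by two instances of one
relation between denominators. A pigeonhole argument replaces Siegel's theorem,
and a count of fixed vectors replaces both Serre's open image theorem and the
theory of complex multiplication. Beyond basic facts about elliptic curves we
need only the Chebotarev density theorem.
\end{abstract}

\maketitle

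\section{Introduction}

Hilbert's Tenth Problem asked for a procedure deciding whether a polynomial
equation has a solution in integers. Davis, Putnam, Robinson and Matijasevich
showed that there is none (see \cite{Da}). The usual way to carry their result
to another ring is to reproduce the arithmetic of $\Z$ inside that ring by sets
of the following kind.

\begin{definition}
A subset of $R^k$, where $R$ is a ring, is \emph{Diophantine over $R$} if it is
the projection to $R^k$ of the set of zeros in $R^{k+n}$ of a polynomial with
coefficients in $R$.
\end{definition}

Over a subring of a number field, finite unions and intersections of
Diophantine sets are Diophantine. We will work with the subrings below.

\begin{definition}
For a set $\calW_K$ of primes of a number field $K$, the ring $O_{K,\calW_K}$
consists of the elements of $K$ that are integral at every prime outside
$\calW_K$.
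\end{definition}

Poonen \cite{Po2} found a Diophantine model of $\Z$ in such a ring with $K=\Q$
and $\calW_K$ of natural density one. Poonen and Shlapentokh \cite{PS} did the
same over every number field possessing an elliptic curve of rank one. These
models use a sparse sequence of points on the curve. An earlier proposal (see
Pheidas \cite{Ph}) was to let the $n$-th multiple of a fixed point stand for
the integer $n$, its \emph{index}. The group law then adds indices, and the
problem is to multiply them. Cornelissen and Shlapentokh \cite{CS} defined
divisibility of indices over large rings, and Shlapentokh \cite{Sh} then defined
multiplication. Our purpose is to give a simpler proof of her theorem.

\begin{theorem}[Shlapentokh]
\label{thm:main}
Suppose that $E\colon y^2=x^3+ax+b$, with $a,b\in O_K$, is an elliptic curve of
rank one over a number field $K$, and that $P$ generates $E(K)$ modulo torsion.
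Write $[n]P=(x_n,y_n)$ for $n\neq0$. There are a recursive set $\calW_K$ of
primes of $K$, of natural density one, and an integer $m_0>0$ with the
following property. The set $\Pi$ of all
$(U_i,V_i,X_i,Y_i)_{i=1,2,3}\in O_{K,\calW_K}^{12}$ such that
\[
\left(\frac{U_i}{V_i},\frac{X_i}{Y_i}\right)=(x_{m_0k_i},y_{m_0k_i})
\quad(i=1,2,3),\qquad k_3=k_1k_2,
\]
for some (necessarily unique) non-zero integers $k_1,k_2,k_3$, is Diophantine
over $O_{K,\calW_K}$.
\end{theorem}

As in \cite{Sh}, there are two consequences for the same ring.

\begin{corollary}
\label{cor:model}
The ring $\Z$ has a model over $O_{K,\calW_K}$ in which the domain, equality,
addition and multiplication are Diophantine (a class Diophantine model). Hence
Hilbert's Tenth Problem is undecidable over $O_{K,\calW_K}$.
\end{corollary}

\begin{theorem}
\label{thm:forall}
The subset $\Z$ of $O_{K,\calW_K}$ has a first-order definition with a single
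universal quantifier.
\end{theorem}

We keep two ideas from the earlier work. The first, from \cite{Po2} and
\cite{CS}, is to leave uninverted one ``indicator'' prime for each prime power.
The second, from \cite{Sh}, is that denominators then behave multiplicatively
on suitable pairs of indices. The proof in \cite{Sh} has three further
components, and we replace each of them.
\begin{enumerate}
\item The existence of indicator primes is taken there from \cite{PS}. Like the
primitive divisor theorems of Silverman \cite{Si88} and of Cheon and Hahn
\cite{CH}, it rests on the strong form of Siegel's theorem, and so on
Diophantine approximation. We use the pigeonhole principle
(Lemma~\ref{le:pigeon}).
\item The density of the indicator primes is obtained there from results of
\cite{Po2} and \cite{PS}. These rest on Serre's open image theorem \cite{Se72}
and, in a separate case, on the theory of complex multiplication. We use one
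inertia element for each auxiliary prime and treat all curves alike
(Section~\ref{sec:density}).
\item Multiplication is reduced there to squaring, which is defined by a system
in eight indices, with an analysis of signs and with coordinates raised to the
class number. We define it directly by the one-line formula
\eqref{eq:formula}.
\end{enumerate}
No result of \cite{CS}, \cite{Po}, \cite{Po2}, \cite{PS} or \cite{Sh} is
assumed below.

Much stronger definability results have appeared recently. Following a preprint
of OpenAI \cite{OAI} on Hilbert's Tenth Problem over $\Q$, Bhargava and
Burungale \cite{BB1,BB2} give a Diophantine definition of $\Z$ in every totally
real number field, and in every number field under the $abc$ conjecture. (Their
papers list related announcements.) Where such a definition is available, it
yields Theorem~\ref{thm:main} with all primes inverted. That route is far
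longer than the one taken here, since it passes through height bounds coming
from Shimura curves and through theorems of Green--Tao type.

The following notation is in force throughout.

\begin{notation}\mbox{}
\begin{itemize}
\item $K$, $E$, $P$, $x_n$, $y_n$ are as in Theorem~\ref{thm:main}, and $O$ is
the origin of $E$.
\item $\F_\pp$ is the residue field of a prime $\pp$ of $K$, and $\norm$ is the
absolute norm.
\item $\|\cdot\|_v$ is the absolute value at a place $v$, normalized as in the
product formula, and $h(z)=\sum_v\log\max(1,\|z\|_v)$.
\item $\calS$ is a finite set of places containing the archimedean ones, the
divisors of $2(4a^3+27b^2)$ and the primes ramified over $\Q$. We take it so
large that the ring of $\calS$-integers is a principal ideal domain, and we put
$s=\#\calS$.
\item $\ell$ is always an odd rational prime, and $q>1$ is always a power of an
odd prime.
\end{itemize}
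\end{notation}

\section{An Outline of the Proof}

Take $K=\Q$ for the moment. We find a multiple $T$ of $P$ such that every odd
prime power $q$ is the order of $T$ modulo some prime $p_q$, and we invert all
primes except the $p_q$. What remains of the denominator of $x([n]T)$ is a
number $B_n$ that is divisible by $p_q$ exactly when $q\mid n$.

Suppose that $k,u,w$ are odd, that $B_k$ and $B_u$ are coprime, and that
$B_w=B_kB_u$. Then $w=\pm ku$, and the sign is $+$ if all three indices are
$1$ modulo $4$. Conversely, these conditions hold for $w=ku$ whenever $u$
avoids finitely many primes depending on $k$. Every multiple of $4$ is a
difference of two such $u$, so the distributive law gives all products.

Since only odd indices occur, we need no indicator primes for powers of $2$,
and we may double a point several times when looking for $p_q$. This freedom
is what makes Siegel's theorem unnecessary.

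Finally, $q$ divides $\#E(\F_{p_q})$. Either the quotient is large, and then
$p_q$ is much larger than $q$, or it is small, and then $\#E(\F_{p_q})$ has few
prime factors. Both events are rare, so the $p_q$ have density zero.

\section{Elliptic Curves and Indicator Primes}
\label{sec:curves}

We recall three standard facts.

\emph{Reduction} \cite[VII.2.1, VII.3.1, VII.4.1]{AEC}. At a place of
$\overline K$ above a prime $\pp\notin\calS$, reduction is a homomorphism on
$E(\overline K)$. If $\pp\nmid n$, it is injective on $E[n]$, and $\pp$ is
unramified in $K(E[n])$.

\emph{The formal group} \cite[VII.2.2, IV.6.4]{AEC}. A point $Q\in E(K)$ of
infinite order reduces to $O$ modulo $\pp\notin\calS$ if and only if
$\ord_\pp x(Q)<0$. In that case $\ord_\pp x(Q)=-2\ord_\pp t(Q)$, where
$t=-x/y$ is the parameter of the formal group. Since $\pp$ is odd and
unramified, the formal logarithm preserves valuations, and therefore
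\begin{equation}
\label{eq:formal}
\ord_\pp x([k]Q)=\ord_\pp x(Q)-2\ord_\pp k\qquad(k\neq0).
\end{equation}

\emph{The canonical height} \cite[VIII.9.3, applied to $y^2$]{AEC}. There is
$c>0$ such that $h(y_n)=cn^2+O(1)$.

For $n\geq1$ let $\aaa_n=\prod_{\pp\notin\calS}\pp^{\max(0,\ord_\pp y_n)}$.
Thus a prime $\pp\notin\calS$ divides $\aaa_n$ exactly when $[n]P$ has order
two modulo $\pp$. As $h(y_n)=h(1/y_n)$, we have
\begin{equation}
\label{eq:height}
\log\norm\aaa_n+\sum_{v\in\calS}\log\max(1,\|y_n\|_v^{-1})=cn^2+O(1).
\end{equation}
Our first lemma makes the sum over $\calS$ bounded. The argument is the
pigeonhole step of Runge's method. (See \cite{Bo} for that method over number
fields and \cite{Le} for its use with unramified covers.)

\begin{lemma}
\label{le:pigeon}
There is $\varepsilon>0$ such that, for every $q$, some
$n\in\{q,2q,\dots,2^sq\}$ satisfies $\|y_n\|_v\geq\varepsilon$ for all
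$v\in\calS$.
\end{lemma}

\begin{proof}
A point of $E(K_v)$ with small $y$-coordinate is close to a point of order two.
By continuity its images under $[2],[4],\dots,[2^s]$ are close to $O$, where
$y$ has a pole. So there is $\varepsilon\in(0,1)$ such that, for all
$v\in\calS$ and $n\geq1$, the inequality $\|y_n\|_v<\varepsilon$ implies
$\|y_{2^jn}\|_v>1$ for $1\leq j\leq s$. Each of the $s$ places in $\calS$
therefore rules out at most one of the $s+1$ candidates.
\end{proof}

Next we compare sizes, as is usual in proofs of primitive divisor theorems.

\begin{lemma}
\label{le:large}
For every sufficiently large $q$ there is a prime $\pp\notin\calS$ modulo which
$[2^{s+1}]P$ has order $q$.
\end{lemma}

\begin{proof}
If $\pp\mid\aaa_m$, then $x_m$ reduces to a simple root of $x^3+ax+b$, so
$3x_m^2+a$ is a unit at $\pp$. The duplication formula
$x_{2m}=(3x_m^2+a)^2/(4y_m^2)-2x_m$ gives $\ord_\pp x_{2m}=-2\ord_\pp y_m$.
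Since $\ell$ is odd, $\pp$ also divides $\aaa_{\ell m}$, and \eqref{eq:formal}
applied to $[2m]P$ shows that
\begin{equation}
\label{eq:old}
\ord_\pp\aaa_{\ell m}=\ord_\pp(\ell\aaa_m)\qquad\text{whenever }\pp\mid\aaa_m.
\end{equation}

Let $q$ be a power of $\ell$, and take $n=2^iq$ from Lemma~\ref{le:pigeon}. By
\eqref{eq:height},
\[
\log\norm\aaa_n=cn^2+O(1),\qquad
\log\norm(\ell\aaa_{n/\ell})\leq cn^2/9+[K:\Q]\log n+O(1),
\]
with constants independent of $q$. For large $q$ it follows that $\aaa_n$ does
not divide $\ell\aaa_{n/\ell}$. By \eqref{eq:old}, some prime $\pp$ divides
$\aaa_n$ and not $\aaa_{n/\ell}$. Modulo this prime $[n]P$ has order two, and
$[n/\ell]P$ has order neither one nor two. Thus the reduction of $[2^{i+1}]P$
is killed by $q$ and not by $q/\ell$, so its order is $q$. Further doubling
does not change an odd order.
\end{proof}

\begin{proposition}
\label{prop:T}
There is $m_0>0$ such that $T=[m_0]P$ generates $[m_0]E(K)$ and every $q$ is
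the order of $T$ modulo some prime outside $\calS$.
\end{proposition}

\begin{proof}
Choose an integer $d\geq\#E(K)_{\mathrm{tors}}$ such that Lemma~\ref{le:large}
applies to all $q>d$, and let $m_0=2^{s+1}d!$. Then $m_0$ kills the torsion,
which gives the first assertion. If $q$ is any power of $\ell$, then
$q'=q\,\ell^{\ord_\ell d!}$ does not divide $d!$, so $q'>d$. Modulo a prime at
which $[2^{s+1}]P$ has order $q'$, the point $T$ has order $q'/\gcd(q',d!)=q$.
\end{proof}

\begin{notation}
\label{not:ring}
Fix $m_0$ and $T$ as above, and an effective enumeration of the primes of $K$
outside $\calS$.
\begin{itemize}
\item The \emph{indicator prime} $\pp_q$ is the first prime in the enumeration
modulo which $T$ has order $q$. Different $q$ have different indicator primes.
\item $\calV_K$ is the set of all $\pp_q$, and $\calW_K$ is the set of all other
primes of $K$. Both sets are recursive: to test a prime outside $\calS$, compute
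the order of $T$ modulo it and modulo its predecessors.
\item $R=O_{K,\calW_K}$. This is a localization of the ring of
$\calS$-integers, hence a principal ideal domain. Its maximal ideals are the
$\pp_qR$.
\item For $n\neq0$, $B_n\in R$ is the denominator of $x([n]T)$ written in
lowest terms over $R$. It is determined up to a unit.
\end{itemize}
\end{notation}

We prove in Section~\ref{sec:density} that $\calV_K$ has density zero. All we
need to know about the $B_n$ is the following consequence of the definition of
$\pp_q$ and of \eqref{eq:formal}:
\begin{equation}
\label{eq:B}
\pp_q\mid B_n\iff q\mid n,\qquad\text{and in that case}\quad
\ord_{\pp_q}B_{kn}=\ord_{\pp_q}B_n+2\ord_{\pp_q}k.
\end{equation}

\section{A Diophantine Definition of the Product of Two Indices}
\label{sec:mult}

\begin{definition}
For integers $k,u,w$, let $D(k,u,w)$ be the statement
\[
k\equiv u\equiv w\equiv1\pmod4,\qquad B_kR+B_uR=R,\qquad B_wR=B_kB_uR.
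\]
\end{definition}

This is a version of the ``direct'' multiplication of \cite{Sh}.

\begin{lemma}
\label{le:D}\mbox{}
\begin{enumerate}
\item If $D(k,u,w)$ holds, then $w=ku$.
\item For each $k\equiv1\pmod4$ there is an odd integer $M$ such that
$D(k,u,ku)$ holds for all $u\equiv1\pmod4$ prime to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:B}, no $q$ divides both $k$ and $u$, and $q$ divides $w$ if and
only if it divides $k$ or $u$. The three integers are odd, so $w=\pm ku$. The
congruences modulo $4$ fix the sign.

(2) Let $M$ be the product of $k$, of the residue characteristics of the $\pp_q$
with $q\mid k$, and of the finitely many $q$ with $\pp_q\mid k$. Let
$u\equiv1\pmod 4$ be prime to $M$. Then $k$ and $u$ are coprime, and hence so are
$B_k$ and $B_u$. We compare $B_{ku}$ with $B_kB_u$ at each $\pp_q$ by means of
\eqref{eq:B}. If $q\mid k$, then $u$ is a unit at $\pp_q$, and both have the
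same order as $B_k$. If $q\mid u$, then $k$ is a unit at $\pp_q$, and both have
the same order as $B_u$. Otherwise $q\nmid ku$, and both have order zero.
\end{proof}

\begin{proposition}
\label{prop:formula}
Integers $k_1,k_2,k_3$ satisfy $k_3=k_1k_2$ if and only if
\begin{equation}
\label{eq:formula}
\exists u,w\in\Z:\quad D(4k_1+1,\,u,\,w)\ \wedge\
D(4k_1+1,\,u+4k_2,\,w+4k_2+16k_3).
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{eq:formula}. Subtracting the two equations given by
Lemma~\ref{le:D}(1), we get $4k_2+16k_3=4k_2(4k_1+1)$, that is, $k_3=k_1k_2$.

Conversely, assume $k_3=k_1k_2$, and take $M$ from Lemma~\ref{le:D}(2) for
$k=4k_1+1$. Every prime factor of $M$ is at least $3$. By the Chinese Remainder
Theorem there is $u\equiv1\pmod4$ that is congruent neither to $0$ nor to
$-4k_2$ modulo any of them. Then $u$ and $u+4k_2$ are both prime to $M$, and
\eqref{eq:formula} holds with $w=ku$.
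\end{proof}

It remains to write \eqref{eq:formula} with polynomials over $R$. For
inequations we use a familiar device (compare \cite{DL}).

\begin{lemma}
\label{le:nonzero}
The set $R\setminus\{0\}$ is Diophantine over $R$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\rho$ generate $\pp_3R$ and $\pp_5R$. We claim that $z\neq0$ if
and only if $z$ divides $(1+\pi\xi)(1+\rho\eta)$ for some $\xi,\eta\in R$. This
product is never zero, because $\pi$ and $\rho$ are not units. Conversely, if
$z=\pi^ez'$ with $\pi\nmid z'$, we can solve $z'\mid1+\pi\xi$ and
$\pi^e\mid1+\rho\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:model}]
Represent the points of $E(K)$ by homogeneous coordinates in $R$. Membership in
$E(K)$, equality of points and the group law are expressed by polynomial
equations and inequations, so they are Diophantine by Lemma~\ref{le:nonzero}.
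Hence $\Z T=[m_0]E(K)$ is Diophantine. Let $[n]T$ stand for $n$. Then
existential quantifiers over $\Z$, linear equations and congruences modulo $4$
all become Diophantine conditions over $R$.

For $n\neq0$, an element $B\in R$ equals $B_n$ up to a unit if and only if
\[
\exists A,\xi,\eta\in R:\quad A=x([n]T)\,B\ \wedge\ A\xi+B\eta=1.
\]
Coprimality and mutual divisibility in $R$ are Diophantine as well. So $D$ is a
Diophantine relation on $\Z T$, and by Proposition~\ref{prop:formula} so is
multiplication of indices. This proves the corollary.

The set $\Pi$ is defined by requiring that $V_iY_i\neq0$, that the three points
$(U_i/V_i,X_i/Y_i)$ lie in $\Z T$, and that their indices satisfy
$k_3=k_1k_2$. The indices are unique because $T$ has infinite order, and
non-zero because the points are affine. Finally, $\calW_K$ has density one by
Proposition~\ref{prop:density}.
\end{proof}

\section{Defining $\Z$ with One Universal Quantifier}

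This section is not needed for Theorem~\ref{thm:main}. The deduction is that of
\cite{Sh}, based on a congruence used in \cite{Po}, and it becomes shorter over
a principal ideal domain. Put $t_n=t([n]T)$ for $n\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:forall}]
Let $k,n\neq0$, and suppose that $t_n\neq0$ and $\beta^2\mid B_n$, where
$\beta\in R$. In the formal group, $[k](t)=kt+O(t^2)$ with integral coefficients
\cite[IV.2.3]{AEC}. So for every $\pp_q$ dividing $\beta$ we have
\begin{equation}
\label{eq:cong}
\ord_{\pp_q}(t_{kn}/t_n-k)\geq\ord_{\pp_q}t_n\geq\ord_{\pp_q}\beta.
\end{equation}
Consider the following condition on $z\in R$:
\begin{quote}
there is an integer $k\neq0$ such that, for every $\beta\in R$, either
$\beta z=0$ or there is an integer $n\neq0$ for which $t_n\neq0$,
$\beta^2\mid B_n$, and $\beta$ divides the numerator of $z-t_{kn}/t_n$ in
lowest terms over $R$.
\end{quote}
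By Section~\ref{sec:mult} it can be written over $R$ with $\forall\beta$ as its
only universal quantifier. It holds for $z=0$. If it holds for some $z\neq0$,
then by \eqref{eq:cong} every non-zero $\beta$ divides $z-k$, so $z=k$.
Conversely, let $z=k$ be a non-zero integer and let $\beta\neq0$. By
\eqref{eq:B}, a sufficiently divisible $n$ has $\beta^2\mid B_n$ and
$\pp_3\mid B_n$. The latter gives $t_n\neq0$, and \eqref{eq:cong} gives the
remaining requirement.
\end{proof}

\section{Appendix: The Density of the Indicator Primes}
\label{sec:density}

We use the Chebotarev density theorem in the following form
\cite[Th\'eor\`eme~1]{Se81}. If $G$ is the group of a finite Galois extension
of a number field and $Z\subseteq G$ is stable under conjugation, then the
number of primes of the base field of norm at most $X$ with Frobenius class in
$Z$ is $(|Z|/|G|+o(1))X/\log X$.

We also use two more standard facts. By the Weil pairing, the determinant of
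the Galois action on $E[\ell]$ is the action on the $\ell$-th roots of unity
\cite[III.8]{AEC}. An elliptic curve over $\F_\ell$ is ordinary, that is, has a
point of order $\ell$ over $\overline\F_\ell$, if and only if its number of
$\F_\ell$-points is not $1$ modulo $\ell$ \cite[Proposition~4.31]{Wa}. For the
number of points, the trivial bound $\#E(\F_\pp)\leq2\norm\pp+1$ is enough.

Let $\calL$ be the set of primes $\ell\geq7$ that split completely in
$K(E[2],\sqrt{-1})$ and lie below no prime of $\calS$. It has positive density,
so $\sum_{\ell\in\calL}1/\ell=\infty$. The first lemma is the classical
description of inertia at an ordinary prime (compare \cite[\S1.11]{Se72}).

\begin{lemma}
\label{le:inertia}
For each $\ell\in\calL$, some $\tau\in\Gal(\overline K/K)$ acts trivially on
$E[n]$ for all $n$ prime to $\ell$, and acts on $E[\ell]$, in a suitable basis,
as a generator of the group
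$H=\{\operatorname{diag}(\gamma,1):\gamma\in\F_\ell^\times\}$.
\end{lemma}

\begin{proof}
Fix a place of $\overline K$ above $\ell$, with inertia group $I$ over $K$. By
the splitting condition, the completion of $K$ there is $\Q_\ell$, we have
$\ell\equiv1\pmod4$, and $4$ divides $\#E(\F_\ell)$. So $\#E(\F_\ell)$ is none of
$1$, $\ell+1$, $2\ell+1$, and the reduction is ordinary. The $\ell$-th division
polynomial thus has non-constant reduction, and hence a root that is integral
at our place. In other words, reduction does not kill all of $E[\ell]$.

For $\tau\in I$, the image of $\tau-1$ lies in the kernel of reduction.
Therefore $\tau$ is trivial on $E[n]$ for $n$ prime to $\ell$, and has $1$ as an
eigenvalue on $E[\ell]$. Since $\Q_\ell(\mu_\ell)/\Q_\ell$ is totally ramified of
degree $\ell-1$, we can choose $\tau\in I$ whose determinant on $E[\ell]$
generates $\F_\ell^\times$. This determinant is the other eigenvalue.
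\end{proof}

The subgroup $H$ is all that we need to know about the image of Galois. The
count in the next proof is the one behind Burnside's orbit formula.

\begin{lemma}
\label{le:group}
Let $\ell\geq7$, let $N$ be a subgroup of $\GL_2(\F_\ell)$ containing $H$, and
let $g\in\GL_2(\F_\ell)$ normalize $N$. Then at least $|N|/(2\ell)$ elements of
$gN$ fix a non-zero vector.
\end{lemma}

\begin{proof}
We first find one $f\in gN$, $f\neq1$, fixing a vector $v\neq0$. If $g\in N$,
take $f\in H\setminus\{1\}$. If $g\notin N$, it is enough to find $v\neq0$ with
$gv\in Nv$. Let $e_1,e_2$ be the standard basis. If $ge_1$ is a multiple of
$e_1$, take $v=e_1$. Otherwise consider the vectors $(\gamma,1)$ with
$\gamma\neq0$, which lie in one $N$-orbit $\Omega$. They are on distinct affine
lines of direction $ge_1$, and at most one of them is a multiple of $ge_2$. The
group $gHg^{-1}\subseteq N$ carries each of the others to $\ell-1$ points of its
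line. Hence $|\Omega|\geq(\ell-2)(\ell-1)>\ell^2/2$. So $\Omega$ meets $g\Omega$,
which gives the required $v$.

Now let $w=\nu v$ with $\nu\in N$. The element $\nu f\nu^{-1}\neq1$ of $gN$
fixes $w$. So the elements of $gN$ fixing $w$ form a coset of the stabilizer of
$w$ in $N$. There are $|N|/|Nv|$ of them, and at least half differ from $1$.
Summing over $w\in Nv$, we get at least $|N|/2$ pairs $(f',w)$ with
$f'\in gN\setminus\{1\}$ and $f'w=w$. A matrix other than $1$ fixes fewer than
$\ell$ non-zero vectors, and the lemma follows.
\end{proof}

The next statement also follows from the work of Geyer and Jarden \cite{GJ},
and similar ones are proved in \cite{Po2} and \cite{PS}. Here we derive it from
the two lemmas above.

\begin{lemma}
\label{le:sieve}
For every $C>1$ there are primes $\ell_1,\dots,\ell_r>C$ such that the set of
$\pp\notin\calS$ with $\#E(\F_\pp)$ prime to $\ell_1\cdots\ell_r$ has upper
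density at most $1/C$.
\end{lemma}

\begin{proof}
Choose distinct $\ell_i\in\calL$, all greater than $C$, with
$\prod_{i=1}^r(1-1/(2\ell_i))\leq1/C$. Let
$G=\Gal(K(E[\ell_1\cdots\ell_r])/K)$. Let $Z_i$ be the set of elements of $G$
that fix no non-zero point in any of $E[\ell_1],\dots,E[\ell_i]$, with $Z_0=G$.

The set $Z_{i-1}$ is a union of cosets of the normal subgroup $G_i$ that acts
trivially on $E[\ell_1],\dots,E[\ell_{i-1}]$. By Lemma~\ref{le:inertia}, the
image $N$ of $G_i$ in $\Aut E[\ell_i]$ contains $H$ in a suitable basis. Each
coset of $G_i$ maps, with fibers of equal size, onto a coset $gN$ with $g$
normalizing $N$. Lemma~\ref{le:group} now gives
$|Z_i|\leq(1-1/(2\ell_i))|Z_{i-1}|$, and so $|Z_r|\leq|G|/C$.

Let $\pp\notin\calS$ divide no $\ell_i$. If a Frobenius element at $\pp$ fixes a
non-zero point of $E[\ell_i]$, that point reduces to a point of order $\ell_i$ in
$E(\F_\pp)$. So if $\#E(\F_\pp)$ is prime to $\ell_1\cdots\ell_r$, the Frobenius
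class of $\pp$ lies in $Z_r$. The Chebotarev theorem finishes the proof.
\end{proof}

We conclude by separating large and small cofactors, as in \cite{Po2}.

\begin{proposition}
\label{prop:density}
The natural density of $\calV_K$ exists and equals zero.
\end{proposition}

\begin{proof}
Fix $C>1$ and take $\ell_1,\dots,\ell_r$ from Lemma~\ref{le:sieve}. Since $T$ has
order $q$ modulo $\pp_q$, we can write $\#E(\F_{\pp_q})=c_qq$ with
$c_q\in\Z_{>0}$. If $\norm\pp_q\leq X$, then $c_qq\leq3X$, and one of the
following holds.
\begin{enumerate}
\item $c_q>C$. Then $q\leq3X/C$, and there are $(3/C+o(1))X/\log X$ such prime
powers.
\item $q$ is a power of some $\ell_i$. There are $O(\log X)$ such $q\leq3X$.
\item Neither of these holds, so that $c_qq$ is prime to $\ell_1\cdots\ell_r$.
By Lemma~\ref{le:sieve}, this happens for at most $(1/C+o(1))X/\log X$ primes
$\pp_q$.
\end{enumerate}
The field $K$ has $(1+o(1))X/\log X$ primes of norm at most $X$. So the upper
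density of $\calV_K$ is at most $4/C$, and $C$ was arbitrary.
\end{proof}

\end{document}
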